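\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Minimax solutions: a short proof]
{A short proof of existence and uniqueness for path-dependent
Hamilton--Jacobi equations with $u$-dependence and time-measurable
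Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bandini and Keller showed that terminal-value problems for path-dependent
Hamilton--Jacobi equations have exactly one minimax solution, even if the
Hamiltonian depends on the unknown and is merely measurable in time. We give a
short, self-contained proof under the same hypotheses. Comparison follows from
a single maximization over an exponentially widening tube, with a quadratic
penalty on the current states. It needs neither a smooth substitute for the
supremum norm nor any calculus on path space. For existence, we show that the
largest set with the invariance properties of the epigraph of a supersolution
is the epigraph of a continuous solution.
\end{abstract}

\maketitle

\noindent\textbf{AMS 2020:} 35F21, 49L25, 34K35

\section{Introduction}
This note is concerned with the equation
\begin{equation}\label{E:HJ}
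\partial_t u(t,x)+H(t,x,u(t,x),\partial_x u(t,x))=0,
\quad (t,x)\in[0,T)\times D([0,T],\R^d),
\end{equation}
where $D([0,T],\R^d)$ is the space of c\`adl\`ag paths, $\partial_t$ and
$\partial_x$ are Kim's path derivatives \cite{Kim}, and $H$ is only measurable
in $t$. A typical Hamiltonian is
\[
H(t,x,y,z)=\inf_{a}\,[\ell(t,x,a)+f(t,x,a)\cdot z-\lambda(t,x,a)\,y].
\]
It belongs to a control problem whose dynamics $f$, running cost $\ell$, and
discount rate $\lambda\ge0$ depend on the history of the state.

The main theorem of Bandini and Keller \cite[Theorem~6.4]{BK} says that
\eqref{E:HJ} with a continuous terminal condition has a unique minimax
solution, namely the infimum of all non-continuous supersolutions. It comes
with a comparison principle \cite[Corollary~5.4]{BK}. We prove all of this
under unchanged assumptions. Comparison is Corollary~\ref{C:Comparison},
existence and uniqueness is Theorem~\ref{T:Main}, and the representation as an
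infimum is Proposition~\ref{P:Perron}. Apart from basic real analysis
(Gronwall's inequality, the Arzel\`a--Ascoli theorem, dominated convergence),
the only result we quote is Schauder's fixed point theorem. Path derivatives do
not occur in the definition of minimax solutions, and they do not occur in our
proofs.

\subsection{Related literature}
Minimax solutions are due to Subbotin \cite{Subbotin}. For their path-dependent
theory, see Lukoyanov \cite{Lukoyanov} and the survey \cite{GL}. The proof in
\cite{BK} follows the plan of Bayraktar and Keller \cite{BayK}.

Hamiltonians that are Lipschitz in $x$ for the supremum norm are usually
treated with a functional found by Zhou \cite{Zhou}, which has continuous path
derivatives and is comparable to the squared norm. It is the penalty in
\cite{BK}, and Gomoyunov, Lukoyanov, and Plaksin \cite{GLP} build their
Lyapunov--Krasovskii functional from it. The recent uniqueness results for
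viscosity solutions in \cite{G26b} use a further extension of it.

The closest later work is Gomoyunov's paper \cite{G26a}. There $H$ does not
depend on $u$, but the constants in the assumptions may be integrable functions
of time, a generalization that we do not treat. Its comparison proof uses a
modified Lyapunov--Krasovskii functional. Its existence proof approximates $H$
by continuous Hamiltonians and combines a stability theorem with the existence
theorem of \cite{GLP}.

\subsection{Two difficulties and their resolutions}
The first difficulty lies in the comparison principle. If one doubles the
variables as in \cite{CL} and penalizes $\abs{x(t)-\tilde x(t)}^2$, then the
penalty does not control the error coming from $H$, which involves
$\sup_{s\le t}\abs{x(s)-\tilde x(s)}$. This is why Zhou's functional is used.
We keep the quadratic penalty and put the supremum into a constraint:
\[
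\sup\nolimits_{s\le t}\abs{x(s)-\tilde x(s)}\le r(t),
\]
where $r$ is small and grows exponentially. The constraint may be active at a
maximum point. However, the penalty keeps the \emph{current} distance strictly
below $r(t)$, so all continuations of the two paths respect the constraint for
a short while. These are the only variations we need. As a result, the smooth
functional, the functional chain rule, the doubled equation with its viscosity
subsolutions, and the limit in the penalty parameter all disappear. Using a
function of the current state together with a bound on the past is Razumikhin's
idea from the stability theory of delay equations (see
\cite[Chapter~5]{HVL}). We do not know of an earlier use of it for this
comparison principle.

The second difficulty is that, for $u$-dependent $H$, Perron's method for
functions is laborious. In \cite[section~6]{BK}, which adapts
\cite[section~8]{Subbotin}, it takes three families of implicitly defined
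auxiliary functions, a distinction of four cases, a study of semicontinuous
envelopes, and a lemma exchanging two quantifiers. We work with sets instead.
A hitting-time argument shows that the complement of the largest ``upper
bridge'' is a ``lower bridge.'' Since we prove comparison directly for sets,
these two sets cut every vertical line at a single point, and that point is the
value of the solution.

The tools for this part are classical. Maximal stable bridges and their
complements come from the theorem of the alternative of Krasovskii and Subbotin
\cite{KS}; see also Cardaliaguet \cite{Card}. Weakly invariant sets serve as
solutions of first-order equations in Lakhtin and Subbotin \cite{LS}. Our
Proposition~\ref{P:Complement} is a version for sets of the central step of
Subbotin's existence proof.

\subsection{Organization of this note}
Section~\ref{S:Setting} fixes the notation. In section~\ref{S:Minimax}, we
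state the hypotheses, define minimax solutions and bridges, and prove the
standard facts on characteristics that we use. The two main arguments are in
section~\ref{S:Comparison} (comparison) and section~\ref{S:Existence}
(existence).

\section{Setting and notation}\label{S:Setting}
Write $\Omega:=D([0,T],\R^d)$ and $\norm{x}_t:=\sup_{s\le t}\abs{x(s)}$. The
symbols $\wedge$ and $\vee$ stand for minimum and maximum. The space $\Omega$
carries the norm $\norm{\cdot}_T$, and $[0,T]\times\Omega$ carries the
pseudo-metric
\[
\mathbf d_\infty((t,x),(s,\tilde x)):=
\abs{t-s}+\norm{x(\cdot\wedge t)-\tilde x(\cdot\wedge s)}_T.
\]
A function of $(t,x)$ is \emph{non-anticipating} if it depends on $x$ only
through $x\vert_{[0,t]}$. Every function that is semicontinuous for
$\mathbf d_\infty$ has this property.

For $L\ge0$ and $(s,\xi)\in[0,T]\times\Omega$, let $\cX^L(s,\xi)$ consist of
the paths $x\in\Omega$ that equal $\xi$ on $[0,s]$, are absolutely continuous on
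$[s,T]$, and satisfy $\abs{x'(t)}\le L(1+\norm{x}_t)$ a.e.\ on $(s,T)$. The last
two conditions together are equivalent to
\begin{equation}\label{E:X}
\abs{x(t_2)-x(t_1)}\le\int_{t_1}^{t_2}L(1+\norm{x}_\theta)\,\dd\theta,
\qquad s\le t_1\le t_2\le T.
\end{equation}

\begin{remark}\label{R:X}
Let $X:=\cX^L(s,\xi)$. By Gronwall's inequality, every $x\in X$ satisfies
\begin{equation}\label{E:Boundx}
1+\norm{x}_T\le R:=(1+\norm{\xi}_s)\,e^{LT},\qquad
\abs{x'}\le LR\ \text{ a.e.\ on }(s,T).
\end{equation}
As \eqref{E:X} is preserved by uniform limits, $X$ is compact by the
Arzel\`a--Ascoli theorem. On $[s,T]\times X$, we have
\begin{equation}\label{E:dist}
\mathbf d_\infty((t_1,x),(t_2,\tilde x))
\le(1+LR)\abs{t_1-t_2}+\norm{x-\tilde x}_T.
\end{equation}
Moreover, $\xi(\cdot\wedge s)\in X$, and $\cX^L(t,x)\subset X$ for all
$(t,x)\in[s,T]\times X$.
\end{remark}

Finally, let $E$ be the set $[0,T]\times\Omega\times\R$, in which we identify
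$(t,x,y)$ with $(t,\tilde x,y)$ whenever $x=\tilde x$ on $[0,t]$. The sum of
$\mathbf d_\infty$ and the distance on $\R$ is a metric on $E$. We call $t$ the
\emph{time} of the point $(t,x,y)$.

\section{Minimax solutions}\label{S:Minimax}
The data are a function $h:\Omega\to\R$ and a non-anticipating function
$H:[0,T]\times\Omega\times\R\times\R^d\to\R$. The problem to be solved is
\begin{equation}\label{E:TVP}
-\partial_t u-H(t,x,u,\partial_x u)=0\ \text{ on }[0,T)\times\Omega,
\qquad u(T,\cdot)=h.
\end{equation}
Throughout, we work under the hypotheses of
\cite[Assumptions~4.1 and 4.2]{BK}.

\begin{assumption}\label{A}
The terminal datum $h$ is continuous, and there are non-negative constants
$L_H$, $C_H$, and $M_L$ (one for each $L\ge0$) with the following properties.

(i) $H(t,\cdot,\cdot,\cdot)$ is continuous for a.e.\ $t$.

(ii) $H(\cdot,x,y,z)$ is Borel measurable for all $x,y,z$.

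(iii) For a.e.\ $t$ and all $x,y,z,\tilde z$,
\[
\abs{H(t,x,y,z)-H(t,x,y,\tilde z)}\le L_H(1+\norm{x}_t)\abs{z-\tilde z}.
\]

(iv) For all $L$, $s$, $\xi$, all $x,\tilde x\in\cX^L(s,\xi)$, all $y,z$, and
a.e.\ $t\in(s,T)$,
\[
\abs{H(t,x,y,z)-H(t,\tilde x,y,z)}
\le M_L(1+\abs y+\abs z)\norm{x-\tilde x}_t.
\]

(v) $H(t,x,\cdot,z)$ is non-increasing for a.e.\ $t$ and all $x,z$.

(vi) $\abs{H(t,x,y,0)}\le C_H(1+\norm{x}_t+\abs y)$ for a.e.\ $t$ and all $x,y$.
\end{assumption}

The null set in (iv) can be taken independent of $y$: apply (iv) to rational
$y$ and use (i).

For $p=(s,\xi,\eta)\in E$ and $z\in\R^d$, let $\cY^L(p,z)$ be the set of pairs
$(x,y)\in\cX^L(s,\xi)\times C([s,T])$ with $y(s)=\eta$ and
\begin{equation}\label{E:Y}
y(t_2)-y(t_1)=[x(t_2)-x(t_1)]\cdot z
-\int_{t_1}^{t_2}H(\theta,x,y(\theta),z)\,\dd\theta
\end{equation}
for $s\le t_1\le t_2\le T$. If $s=T$, its only element is $(\xi,\eta)$.

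\begin{definition}[{\cite[Definition~4.5]{BK}}]\label{D:Minimax}
A lower semicontinuous function $u:[0,T]\times\Omega\to\R$ with
$u(T,\cdot)\ge h$ is a \emph{minimax $L$-supersolution} of \eqref{E:TVP} if,
whenever $s<T$, $\eta\ge u(s,\xi)$, and $z\in\R^d$, some
$(x,y)\in\cY^L((s,\xi,\eta),z)$ satisfies $y(t)\ge u(t,x)$ for all $t\in[s,T]$.
For a \emph{minimax $L$-subsolution}, one requires upper semicontinuity and
replaces the three signs $\ge$ by $\le$. A function with both properties is a
\emph{minimax $L$-solution}.
\end{definition}

Fix $L\ge0$ for this section and the next. Given $(x,y)\in\cY^L(p,z)$, we call
\[
\gamma:[s,T]\to E,\qquad \gamma(t):=(t,x,y(t)),
\]
a \emph{$z$-characteristic from $p$}. This curve starts at $p$ and is continuous
by \eqref{E:dist}. Since $H$ is non-anticipating, characteristics can be
concatenated: following $\gamma$ until time $t$ and then any $z$-characteristic
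from $\gamma(t)$ gives a $z$-characteristic from $p$.

By \eqref{E:Boundx} and Assumption~\ref{A}~(iii) and (vi), we have
$\abs{y'}\le c(1+\abs y)$ a.e., where $c:=R[(L+L_H)\abs z+C_H]$. Hence
\begin{equation}\label{E:Boundy}
\abs{(\arsinh y)'}=\frac{\abs{y'}}{\sqrt{1+y^2}}\le 2c
\quad\text{a.e.\ on }(s,T).
\end{equation}

The next two lemmas are well known (cf.\ \cite{Subbotin} and
\cite[Remarks~4.3 and 4.4]{BK}). We include proofs to keep the note
self-contained.

\begin{lemma}\label{L:Compact}
Let $p_n=(s_n,\xi_n,\eta_n)\to p=(s,\xi,\eta)$ in $E$, and let $\gamma_n$ be a
$z$-characteristic from $p_n$. Then there is a $z$-characteristic $\gamma$ from
$p$ such that, along a subsequence, $\gamma_n(t\vee s_n)\to\gamma(t)$ for all
$t\in[s,T]$.
\end{lemma}

\begin{proof}
Let $(x_n,y_n)$ be the pair that defines $\gamma_n$. Write
$x_n=\xi_n(\cdot\wedge s_n)+a_n$ and put $y_n:=\eta_n$ on $[0,s_n]$. By
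\eqref{E:Boundx} and \eqref{E:Boundy}, the functions $(a_n,y_n)$ are uniformly
bounded and uniformly Lipschitz on $[0,T]$. So a subsequence converges uniformly
to some $(a,y)$, which equals $(0,\eta)$ on $[0,s]$. Because
$\xi_n(\cdot\wedge s_n)\to\xi(\cdot\wedge s)$ uniformly, we get, with
$x:=\xi(\cdot\wedge s)+a$ and for each $t\in[s,T]$,
\[
x_n\to x\quad\text{and}\quad
x_n(\cdot\wedge(t\vee s_n))\to x(\cdot\wedge t)\quad\text{uniformly.}
\]
For $t_1>s$, the relations \eqref{E:X} and \eqref{E:Y} pass to the limit by
Assumption~\ref{A}~(i) and dominated convergence. They extend to $t_1=s$ by
continuity.
\end{proof}

\begin{lemma}\label{L:Common}
If $L\ge L_H$, then $\cY^L(p,z)\cap\cY^L(p,\tilde z)\ne\emptyset$ for all
$p\in E$ and $z,\tilde z\in\R^d$.
\end{lemma}

\begin{proof}
Let $p=(s,\xi,\eta)$. Put $f:=0$ if $z=\tilde z$, and otherwise
\[
f(t,x,y):=\frac{H(t,x,y,z)-H(t,x,y,\tilde z)}{\abs{z-\tilde z}^2}\,(z-\tilde z).
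\]
Then $\abs{f(t,x,y)}\le L_H(1+\norm{x}_t)$ for a.e.\ $t$, and
\[
g:=f\cdot z-H(\cdot,z)=f\cdot\tilde z-H(\cdot,\tilde z).
\]
It therefore suffices to solve $(x,y)'(t)=(f,g)(t,x,y(t))$ starting from $p$.

Write $(x,y)=(\xi(\cdot\wedge s),\eta)+w$, where $w\in C([0,T],\R^{d+1})$
vanishes on $[0,s]$. The equation becomes $w'(t)=G(t,w)$ on $(s,T)$. By
Assumption~\ref{A}, $G$ is measurable in $t$ and, for a.e.\ $t$, continuous in
$w$ with $\abs{G(t,w)}\le k(1+\norm{w}_t)$ for a constant $k$. The Lipschitz
functions $w$ that vanish on $[0,s]$ and satisfy $\abs{w'(t)}\le ke^{k(t-s)}$
a.e.\ form a compact convex set $Q$. They obey $1+\norm{w}_t\le e^{k(t-s)}$ for
$t\ge s$. So $w\mapsto\int_s^{\cdot\vee s}G(\theta,w)\,\dd\theta$ maps $Q$ into
$Q$, and it is continuous by dominated convergence. By Schauder's theorem, a
continuous self-map of a non-empty compact convex subset of a Banach space has a
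fixed point.
\end{proof}

We now drop from Definition~\ref{D:Minimax} the requirement that the sets
involved be epigraphs or hypographs.

\begin{definition}\label{D:Bridge}
A set $W\subset E$ is a \emph{bridge} if, for all $p\in W$ and $z\in\R^d$, some
$z$-characteristic from $p$ stays in $W$ up to and including time $T$. It is an
\emph{upper bridge} if in addition $y\ge h(x)$ for all $(T,x,y)\in W$, and a
\emph{lower bridge} if in addition $y\le h(x)$ for all $(T,x,y)\in W$.
\end{definition}

\begin{remark}\label{R:Epi}
A non-anticipating function $u:[0,T]\times\Omega\to\R$ is a minimax
$L$-supersolution exactly if its epigraph $\{(t,x,y):y\ge u(t,x)\}$ is a closed
upper bridge. It is a minimax $L$-subsolution exactly if its hypograph
$\{(t,x,y):y\le u(t,x)\}$ is a closed lower bridge.
\end{remark}

\begin{lemma}\label{L:Bridge}
\textup{(i)} The closure of an upper (lower) bridge is an upper (lower) bridge.

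\textup{(ii)} For each $(s,\xi)\in[0,T]\times\Omega$, there is an $N>0$ with the
following property. Let $(t,x)\in[s,T]\times\cX^L(s,\xi)$. If $(t,x,y)$ lies in
a lower bridge, then $y\le N$. If it lies in an upper bridge, then $y\ge-N$.
\end{lemma}

\begin{proof}
(i) Let $W$ be the bridge, let $W\ni p_n\to p$, and let $z\in\R^d$. Choose
$z$-characteristics $\gamma_n$ from $p_n$ that stay in $W$. The limit $\gamma$
from Lemma~\ref{L:Compact} starts at $p$ and stays in $\overline W$. If $p$ has
time $T$, then $p$ is a limit of points $\gamma_n(T)\in W$, and it inherits the
terminal inequality because $h$ is continuous.

(ii) Put $X:=\cX^L(s,\xi)$. Follow a $0$-characteristic from $(t,x,y)$ inside
the lower bridge. It ends at a point $(T,\bar x,\bar y)$ with $\bar x\in X$ and
$\bar y\le h(\bar x)$. By \eqref{E:Boundy},
$\arsinh y\le\arsinh(\max_X h)+2cT$, where $c$ can be chosen independently of
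$(t,x)$ because $X$ is bounded. The other case is symmetric.
\end{proof}

\section{Comparison principle}\label{S:Comparison}
We show that every lower bridge lies below every upper bridge.

\begin{theorem}\label{T:Comparison}
Let $A$ be a lower bridge and $B$ an upper bridge. If $(s,\xi,\eta)\in A$ and
$(s,\xi,\tilde\eta)\in B$, then $\eta\le\tilde\eta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:Bridge}~(i), we may take $A$ and $B$ closed. Suppose that
$\eta-\tilde\eta>(1+T)\eps$ for some $\eps>0$. Put $X:=\cX^L(s,\xi)$ and
$M:=M_L$, and take $N$ from Lemma~\ref{L:Bridge}~(ii). As $h$ is uniformly
continuous on $X$, we can fix $\lambda,\delta>0$ such that
\begin{gather}
M(1+N)\delta+NM^2/\lambda<\eps,\label{E:Choice1}\\
h(x)-h(\tilde x)\le\eps\quad
\text{for all $x,\tilde x\in X$ with $\norm{x-\tilde x}_T\le\delta$.}
\label{E:Choice2}
\end{gather}
Put $r(t):=\delta e^{\lambda(t-T)}$. Let $K$ be the set of all
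$q=(t,x,\tilde x,y,\tilde y)\in[s,T]\times X^2\times\R^2$ with
\[
(t,x,y)\in A,\qquad(t,\tilde x,\tilde y)\in B,\qquad
\tilde y\le y,\qquad\norm{x-\tilde x}_t\le r(t).
\]
On $K$ we have $-N\le\tilde y\le y\le N$, and $K$ is closed by \eqref{E:dist}.
So $K$ is compact. Define a continuous function on $K$ by
\[
\Phi(q):=y-\tilde y-\eps(T-t)-2N\,\frac{\abs{x(t)-\tilde x(t)}^2}{r(t)^2}.
\]
The point $(s,\xi(\cdot\wedge s),\xi(\cdot\wedge s),\eta,\tilde\eta)$ belongs to
$K$, and $\Phi>\eps$ there. Thus $\Phi$ attains its maximum at some
$q_0=(t_0,x_0,\tilde x_0,y_0,\tilde y_0)\in K$, and $\Phi(q_0)>\eps$. It follows
that
\begin{equation}\label{E:Strict}
y_0-\tilde y_0>\eps,\qquad
\abs{x_0(t_0)-\tilde x_0(t_0)}<r(t_0),\qquad t_0<T.
\end{equation}
Indeed, the first inequality is immediate, and the second holds because
$y_0-\tilde y_0\le2N$. If $t_0$ were $T$, then \eqref{E:Choice2} would give
$y_0-\tilde y_0\le h(x_0)-h(\tilde x_0)\le\eps$.

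Let $z:=4N[x_0(t_0)-\tilde x_0(t_0)]/r(t_0)^2$. Choose a $z$-characteristic
$(t,x,y(t))$ from $(t_0,x_0,y_0)$ that stays in $A$, and a $z$-characteristic
$(t,\tilde x,\tilde y(t))$ from $(t_0,\tilde x_0,\tilde y_0)$ that stays in $B$.
Then $x,\tilde x\in X$. Put
\[
\Delta:=x-\tilde x,\qquad\zeta(t):=4N\Delta(t)/r(t)^2,\qquad
q(t):=(t,x,\tilde x,y(t),\tilde y(t)).
\]
By \eqref{E:Strict} and continuity, there is a $t_1\in(t_0,T]$ such that
$\tilde y<y$ and $\abs{\Delta}<r(t_0)$ on $[t_0,t_1]$. Since also
$\norm{\Delta}_{t_0}\le r(t_0)$, we obtain $\norm{\Delta}_t\le r(t_0)\le r(t)$,
and hence $q(t)\in K$, for all $t\in[t_0,t_1]$. Therefore the Lipschitz function
$\varphi(t):=\Phi(q(t))$ satisfies
\begin{equation}\label{E:Max}
\varphi(t)\le\Phi(q_0)=\varphi(t_0),\qquad t\in[t_0,t_1].
\end{equation}

On the other hand, Assumption~\ref{A}~(v) and (iv) give, for a.e.\
$t\in(t_0,t_1)$,
\[
H(t,\tilde x,\tilde y(t),z)\ge H(t,\tilde x,y(t),z)
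\ge H(t,x,y(t),z)-M(1+N+\abs z)\,r(t).
\]
Using \eqref{E:Y}, $r'=\lambda r$, and $r\le\delta$, we find that, a.e.\ on
$(t_0,t_1)$,
\begin{align*}
\varphi'&=\eps+H(t,\tilde x,\tilde y,z)-H(t,x,y,z)
+\frac{\lambda}{4N}\,r^2\abs{\zeta}^2+\Delta'\cdot(z-\zeta)\\
&\ge\eps-M(1+N)\delta
+\Bigl[\frac{\lambda}{4N}\,r^2\abs{\zeta}^2-Mr\abs{\zeta}\Bigr]
-(\abs{\Delta'}+M\delta)\abs{z-\zeta}.
\end{align*}
Completing the square shows that the bracket is at least $-NM^2/\lambda$. The
last term tends to $0$ as $t\downarrow t_0$, because $\Delta'$ is bounded and
$\zeta(t)\to z$. So, by \eqref{E:Choice1}, $\varphi'>0$ a.e.\ on a right
neighborhood of $t_0$. This contradicts \eqref{E:Max}.
\end{proof}

In view of Remark~\ref{R:Epi}, the theorem contains \cite[Corollary~5.4]{BK}.

\begin{cor}\label{C:Comparison}
For each $L\ge0$, every minimax $L$-subsolution of \eqref{E:TVP} is less than or
equal to every minimax $L$-supersolution.
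\end{cor}

\section{Existence}\label{S:Existence}
From now on, $L=L_H$. Let $B_0$ be the union of all upper bridges. It is itself
an upper bridge, hence the largest one, and so it is closed by
Lemma~\ref{L:Bridge}~(i).

\begin{proposition}\label{P:Complement}
The complement $E\setminus B_0$ is a lower bridge.
\end{proposition}

\begin{theorem}\label{T:Main}
Problem \eqref{E:TVP} has exactly one minimax $L_H$-solution $u$. Its epigraph
is $B_0$.
\end{theorem}

\subsection{Proof of Proposition~\ref{P:Complement}}
The set $\{(T,x,y):y\ge h(x)\}$ is an upper bridge, so it is contained in $B_0$.
Thus $y<h(x)$ for all $(T,x,y)\notin B_0$, which gives the terminal inequality.

Fix $z\in\R^d$ and put
\[
F:=\{p\in E:\text{ every $z$-characteristic from $p$ meets $B_0$}\}\supset B_0.
\]
We have to show that $F\subset B_0$, and for this it is enough that $F$ is an
upper bridge. The sets $F$ and $B_0$ have the same points of time $T$, so $F$
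satisfies the terminal inequality.

Let $p\in F$ and $\tilde z\in\R^d$. By Lemma~\ref{L:Common}, some curve $\gamma$
from $p$ is both a $z$- and a $\tilde z$-characteristic. Since $p\in F$, it
meets the closed set $B_0$; let $\tau$ be the first time it does. For $t<\tau$,
we have $\gamma(t)\in F$. Otherwise, we could follow $\gamma$ until time $t$ and
continue with a $z$-characteristic that misses $B_0$, contrary to $p\in F$. Now
follow $\gamma$ until time $\tau$ and continue with a
$\tilde z$-characteristic that stays in the bridge $B_0$. The result is a
$\tilde z$-characteristic from $p$ that stays in $F$. \qed

\subsection{Proof of Theorem~\ref{T:Main}}
Uniqueness follows from Corollary~\ref{C:Comparison}. For existence, let $A_0$
be the closure of $E\setminus B_0$. It is a lower bridge by
Proposition~\ref{P:Complement} and Lemma~\ref{L:Bridge}~(i). Given
$(t,x)\in[0,T]\times\Omega$, the closed sets
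\[
I:=\{y:(t,x,y)\in A_0\},\qquad J:=\{y:(t,x,y)\in B_0\}
\]
cover $\R$. By Lemma~\ref{L:Bridge}~(ii), neither is all of $\R$, so both are
non-empty. By Theorem~\ref{T:Comparison}, $\sup I\le\inf J$. Hence there is a
real number $u(t,x)$ with
\[
I=(-\infty,u(t,x)],\qquad J=[u(t,x),\infty).
\]
The function $u$ is non-anticipating. Its hypograph is the closed lower bridge
$A_0$, and its epigraph is the closed upper bridge $B_0$. By
Remark~\ref{R:Epi}, $u$ is a minimax $L_H$-solution. \qed

\subsection{The Perron function}
Existence and uniqueness are now proved. It remains to check that $u$ is the
function named in \cite[Theorem~6.4]{BK}. Following \cite[Definition~6.1]{BK},
call $v:[0,T]\times\Omega\to[-\infty,\infty]$ a \emph{non-continuous minimax
$L_H$-supersolution} if $v(T,\cdot)=h$ and
\begin{equation}\label{E:NonCont}
\inf\{v(t,x)-y(t):(x,y)\in\cY^{L_H}((s,\xi,\eta),z)\}\le0
\end{equation}
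whenever $s<t\le T$, $\eta>v(s,\xi)$, and $z\in\R^d$.

\begin{proposition}\label{P:Perron}
The solution $u$ is the pointwise infimum of all non-continuous minimax
$L_H$-supersolutions.
\end{proposition}

\begin{proof}
Clearly, $u$ is one of these functions. Let $v$ be any of them, and let $W$ be
the closure in $E$ of the set of points represented by triples $(t,x,y)$ with
$y>v(t,x)$. It suffices to show that $W$ is an upper bridge, since then
$W\subset B_0$ and so $v\ge u$.

Let $p\in W$ have time $s$, let $z\in\R^d$, and let $t\in(s,T]\cup\{T\}$. Choose
$p_n=(s_n,\xi_n,\eta_n)\to p$ with $\eta_n>v(s_n,\xi_n)$. For large $n$, there
is a pair $(x_n,y_n)\in\cY^{L_H}(p_n,z)$ with $y_n(t)+1/n>v(t,x_n)$. This
follows from \eqref{E:NonCont} if $s_n<t$, and it is trivial if $s_n=t=T$.
Lemma~\ref{L:Compact} yields a $z$-characteristic from $p$ that is in $W$ at
time $t$. If $s=T$, the same limit shows that $p$ satisfies the terminal
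inequality, because $v(T,\cdot)=h$ is continuous.

If $s<T$, we finish with the usual partition argument (cf.\
\cite[Lemma~4.7]{BK}). By concatenation, for each $m$ there is a
$z$-characteristic from $p$ that is in $W$ at the times $s+j2^{-m}(T-s)$,
$0\le j\le2^m$. By Lemma~\ref{L:Compact}, some $z$-characteristic from $p$ is in
$W$ at these times for all $m$. It is continuous and $W$ is closed, so it stays
in $W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
E.~Bandini and C.~Keller,
\emph{Path-dependent Hamilton--Jacobi equations with $u$-dependence and
time-measurable Hamiltonians}, Appl. Math. Optim. (2025); arXiv:2408.02145.

\bibitem{BayK}
E.~Bayraktar and C.~Keller,
\emph{Path-dependent Hamilton--Jacobi equations in infinite dimensions},
J. Funct. Anal. \textbf{275} (2018), 2096--2161.

\bibitem{Card}
P.~Cardaliaguet,
\emph{A differential game with two players and one target},
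SIAM J. Control Optim. \textbf{34} (1996), 1441--1460.

\bibitem{CL}
M.~G. Crandall and P.-L. Lions,
\emph{Viscosity solutions of Hamilton--Jacobi equations},
Trans. Amer. Math. Soc. \textbf{277} (1983), 1--42.

\bibitem{G26a}
M.~I. Gomoyunov,
\emph{Minimax solutions of path-dependent Hamilton--Jacobi equations under
weakened assumptions with application to differential games},
arXiv:2603.16168 (2026).

\bibitem{G26b}
M.~I. Gomoyunov,
\emph{Path-dependent Hamilton--Jacobi equations: Uniqueness results for
viscosity solutions defined via families of compact sets},
arXiv:2604.25305 (2026).

\bibitem{GL}
M.~I. Gomoyunov and N.~Yu. Lukoyanov,
\emph{Minimax solutions of Hamilton--Jacobi equations in dynamic optimization
problems for hereditary systems},
Russian Math. Surveys \textbf{79} (2024), 229--324.

\bibitem{GLP}
M.~I. Gomoyunov, N.~Yu. Lukoyanov, and A.~R. Plaksin,
\emph{Path-dependent Hamilton--Jacobi equations: the minimax solutions revised},
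Appl. Math. Optim. \textbf{84} (2021); arXiv:2010.06190.

\bibitem{HVL}
J.~K. Hale and S.~M. Verduyn Lunel,
\emph{Introduction to functional differential equations},
Springer, New York, 1993.

\bibitem{Kim}
A.~V. Kim,
\emph{Functional differential equations: application of $i$-smooth calculus},
Kluwer, Dordrecht, 1999.

\bibitem{KS}
N.~N. Krasovskii and A.~I. Subbotin,
\emph{Game-theoretical control problems}, Springer, New York, 1988.

\bibitem{LS}
A.~S. Lakhtin and A.~I. Subbotin,
\emph{Multivalued solutions of first-order partial differential equations},
Sb. Math. \textbf{189} (1998), 849--873.

\bibitem{Lukoyanov}
N.~Yu. Lukoyanov,
\emph{Functional Hamilton--Jacobi type equations in ci-derivatives for systems
with distributed delays},
Nonlinear Funct. Anal. Appl. \textbf{8} (2003), 365--397.

\bibitem{Subbotin}
A.~I. Subbotin,
\emph{Generalized solutions of first-order PDEs: the dynamical optimization
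perspective}, Birkh\"auser, Boston, 1995.

\bibitem{Zhou}
J.~Zhou,
\emph{Viscosity solutions to first order path-dependent HJB equations},
arXiv:2004.02095 (2020).

\end{thebibliography}

\end{document}
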